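\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\essup}{\operatornamewithlimits{ess\,sup}}
\newcommand{\essosc}{\operatornamewithlimits{ess\,osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Continuity for nonlocal parabolic equations]{A short proof of the modulus of continuity for nonlocal parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liao's modulus of continuity for locally bounded weak solutions to parabolic equations of fractional $p$-Laplacian type, with a measurable kernel and a tail that is merely integrable in time. The oscillation is reduced by a single comparison with a short-time barrier, in the same way for every $p>1$.
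\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the continuity theory of
\begin{equation}\label{Eq:main}
\partial_t u+\mathscr{L}u=0\quad\text{weakly in } E_T:=E\times(0,T],
\end{equation}
where $E\subset\rn$ is open and $\mathscr{L}$ is the operator of fractional $p$-Laplacian type in \eqref{Eq:L}--\eqref{Eq:K}. We prove the following theorem of Liao \cite[Theorem~1.1]{Liao-mod}. The notation is explained in Section~\ref{S:def}.

\begin{theorem}[general modulus of continuity]\label{Thm:1}
Let $p>1$. Every locally bounded, local weak solution $u$ to \eqref{Eq:main} has a representative that is continuous in $E_T$. Moreover, there are $\gamma>1$ and $\beta,\sigma\in(0,1)$, determined by $\{s,p,N,C_o,C_1\}$, with the following property. If $z_o=(x_o,t_o)$, $0<r<R<\widetilde R$ and $\omega>0$ satisfy
\begin{equation}\label{Eq:hyp}
z_o+Q_R(\omega^{2-p})\subset z_o+Q_{\widetilde R}\subset E_T,
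\qquad \omega\ge 2\essup_{z_o+Q_{\widetilde R}}|u|,
\end{equation}
then
\begin{equation}\label{Eq:modulus}
\essosc_{z_o+Q_{\sigma r}(\omega^{2-p})}u\le 2\omega\Big(\frac rR\Big)^{\beta}
+\gamma\int_{t_o-\omega^{2-p}(rR)^{sp/2}}^{t_o}\int_{\rn\setminus B_{\widetilde R}(x_o)}\frac{|u(x,t)|^{p-1}}{|x-x_o|^{N+sp}}\dx\dt .
\end{equation}
\end{theorem}

The statement in \cite{Liao-mod} is the particular choice
\[
\omega=2\essup_{z_o+Q_{\widetilde R}}|u|+\int_{t_o-\widetilde R^{sp}}^{t_o}f(t)\dt,
\quad\text{where}\quad
f(t):=\int_{\rn\setminus B_{\widetilde R}(x_o)}\frac{|u(x,t)|^{p-1}}{|x-x_o|^{N+sp}}\dx .
\]
As in that paper, better integrability of $f$ turns \eqref{Eq:modulus} into a power.

\begin{theorem}[H\"older modulus of continuity]\label{Thm:2}
In the setting of Theorem~\ref{Thm:1}, suppose also that for some $\varepsilon>0$,
\[
\omega\ge\bigg(\frac1{\widetilde R^{sp}}\int_{t_o-\widetilde R^{sp}}^{t_o}\big(\widetilde R^{sp}f(t)\big)^{1+\varepsilon}\dt\bigg)^{\frac1{1+\varepsilon}} .
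\]
Then
\[
\essosc_{z_o+Q_r(\omega^{2-p})}u\le\gamma\,\omega\Big(\frac rR\Big)^{\beta_\varepsilon},
\qquad \beta_\varepsilon:=\min\Big\{\beta,\frac{sp\,\varepsilon}{2(1+\varepsilon)}\Big\},
\]
with $\gamma$ determined by $\{s,p,N,C_o,C_1\}$.
\end{theorem}

We call $\{s,p,N,C_o,C_1\}$ the \emph{data}. The letter $\gamma$ stands for positive constants that depend on the data alone and may change from line to line.

\subsection{Novelty and Significance}

H\"older estimates for \eqref{Eq:main} with measurable kernels were obtained in \cite{CCV,FK} for $p=2$, and in \cite{APT,Liao-cvpd} for all $p>1$, with tails bounded in time. Kassmann and Weidner \cite{KW} showed for $p=2$ that an $L^{1+\varepsilon}$ tail suffices and that an $L^1$ tail does not. Nonlinear results with $L^{1+\varepsilon}$ tails are in \cite{BK,KWZ}. The endpoint $L^1$ is the subject of \cite{Liao-mod}.

The proof in \cite{Liao-mod} rests on four lemmas: two De Giorgi iterations, a propagation of measure in time, and a shrinking of measure. These are assembled in one way for $p\le2$, and in another, through DiBenedetto's two alternatives \cite{DB}, for $p>2$. Recently Liao \cite{Liao-Harnack} pointed out that the case $p>2$ can be streamlined by a new expansion of positivity; the four lemmas remain among the tools of that paper. The approach of \cite{APT,KWZ} uses lemmas of the same kind together with an exponential change of the time variable, and also separates $p<2$ from $p>2$.

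Here the four lemmas and the distinction of cases are replaced by one observation. Let $u$ be nonnegative in the unit ball, and of size one on a good portion of a surrounding annulus. Where $u$ is small, the annulus acts as a source of size one, so in a time $\tau$ it should lift $u$ to a height of order $\tau$. At that height, diffusion needs the intrinsic time $\tau^{2-p}$ to have an effect. Since
\[
\tau\ll\tau^{2-p}\quad\text{as }\tau\downarrow0,\ \text{for every }p>1,
\]
the source wins. We make this precise by comparing $u$ with a barrier that starts from zero. No smallness in measure is required, and there are no cutoff functions and no shrinking cylinders in this step. Apart from basic real analysis, the only result we quote is the fractional Sobolev embedding.

Several ingredients are borrowed. A barrier whose height is driven by the measure of the good set is due to Silvestre \cite{Sil-11}, who used it for viscosity solutions of equations in non-divergence form. This is the closest precedent for our argument, and the control of the tail across scales also follows \cite{Sil-06,Sil-11}. Absorbing the tail into a time-dependent level is an idea of \cite{KW}, brought to $p\neq2$ in \cite{Liao-mod}. Placing a Lipschitz function inside the truncation comes from \cite{CCV}. The differential inequality in Lemma~\ref{Lm:barrier} is the classical one of \cite[Chapter~2, Lemma~5.1]{LU}. That the exterior values generate positivity is also central to the Harnack estimates of \cite{KW,Liao-Harnack}; see \cite{Prasad} for an approach to Harnack's inequality by comparison when $p>2$. Our contribution is the short-time comparison: its error is superlinear in $\tau$, while its gain is linear.

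\subsection{Definitions and Notation}\label{S:def}

Let $s\in(0,1)$, $p>1$ and $\Phi(\xi):=|\xi|^{p-2}\xi$. The operator is
\begin{equation}\label{Eq:L}
\mathscr{L}u(x,t)=\mathrm{P.V.}\int_{\rn}K(x,y,t)\,\Phi\big(u(x,t)-u(y,t)\big)\dy,
\end{equation}
where $K$ is measurable and, for some $C_o,C_1>0$,
\begin{equation}\label{Eq:K}
\frac{C_o}{|x-y|^{N+sp}}\le K(x,y,t)=K(y,x,t)\le\frac{C_1}{|x-y|^{N+sp}}\quad\text{a.e.}
\end{equation}
We write $B_\varrho(x_o)$ for balls and omit the center when it is the origin. We set $Q_\varrho(\theta):=B_\varrho\times(-\theta\varrho^{sp},0)$ and $Q_\varrho:=Q_\varrho(1)$, as well as
\begin{gather*}
\mathrm{d}\mu:=\frac{\mathrm{d}x\,\mathrm{d}y}{|x-y|^{N+sp}},\qquad
[w]^p:=\iint_{B_1\times B_1}|w(x)-w(y)|^p\dmu,\\
\mathscr{E}_t(u,\varphi):=\iint_{\rn\times\rn}K(x,y,t)\,\Phi\big(u(x,t)-u(y,t)\big)\big(\varphi(x,t)-\varphi(y,t)\big)\dx\dy .
\end{gather*}

The notion of solution is that of \cite{Liao-mod}. A measurable function $u$ on $\rn\times(0,T]$, of class $C_{\loc}(0,T;L^2_{\loc}(E))\cap L^p_{\loc}(0,T;W^{s,p}_{\loc}(E))$, is a \emph{local weak super-solution} if for all $[t_1,t_2]\subset(0,T]$ and all compact $\mathcal K\subset E$,
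\begin{equation}\label{Eq:tail}
\int_{t_1}^{t_2}\int_{\rn}\frac{|u(x,t)|^{p-1}}{1+|x|^{N+sp}}\dx\dt<\infty
\end{equation}
and
\begin{equation}\label{Eq:weak}
\int_{\mathcal K}u\varphi\dx\bigg|_{t_1}^{t_2}-\int_{t_1}^{t_2}\int_{\mathcal K}u\,\partial_t\varphi\dx\dt+\int_{t_1}^{t_2}\mathscr{E}_t(u,\varphi)\dt\ge0
\end{equation}
for every nonnegative $\varphi\in W^{1,2}_{\loc}(0,T;L^2(\mathcal K))\cap L^p_{\loc}(0,T;W^{s,p}_o(\mathcal K))$. It is a \emph{local weak solution} if both $u$ and $-u$ are super-solutions. We translate the time interval freely.

The Sobolev embedding will be used in this form \cite[Theorems~6.7, 6.10 and 8.2]{DNPV}: there are $q\in(p,\infty)$ and $\gamma$, depending only on $N,s,p$, such that
\begin{equation}\label{Eq:Sob}
\|w\|^p_{L^q(B_1)}\le\gamma\big([w]^p+\|w\|^p_{L^p(B_1)}\big)\quad\text{for all }w\in W^{s,p}(B_1).
\end{equation}

\section{Energy Estimate}\label{S:energy}

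Let $\tau\in(0,1)$. In this section $u$ is a local weak super-solution in $E\times(T_1,0]$, where $\overline{B}_1\subset E$ and $T_1<-\tau$, and
\[
u\ge0\quad\text{a.e. in }Q:=B_1\times(-\tau,0).
\]
With $D:=B_2\setminus B_1$, the favorable and the unfavorable exterior values are measured by
\[
m(t):=\frac{|\{u(\cdot,t)\ge\frac12\}\cap D|}{|D|},\qquad
g(t):=\int_{\rn\setminus B_1}\frac{u_-^{p-1}(y,t)}{|y|^{N+sp}}\dy .
\]
There are $c_o\in(0,\frac14]$ and $\gamma_o\ge1$, depending only on the data, such that whenever $\kappa\in(0,\frac14]$, $|x|<\frac12$ and $u(x,t)\le\kappa$,
\begin{equation}\label{Eq:source}
2\int_{\rn\setminus B_1}K(x,y,t)\,\Phi\big(u(y,t)-u(x,t)\big)\dy\ge c_o\,m(t)-\gamma_o\,g(t)-\gamma_o\kappa^{p-1}.
\end{equation}
Indeed, $\frac12|y|\le|x-y|\le\frac32|y|$ in this integral. Hence the integrand is at least $C_o3^{-N-sp}4^{1-p}$ on $\{u(\cdot,t)\ge\frac12\}\cap D$, and at least
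$-C_12^{N+sp}|y|^{-N-sp}\big(\kappa+u_-(y,t)\big)^{p-1}$ elsewhere.

Our barrier is $\ell(t)-\psi(x)$, where
\[
\kappa:=c_o\tau,\qquad
\ell(t):=\int_{-\tau}^t\big(c_o\,m(t')-\gamma_o\,g(t')\big)\dt',\qquad
\psi(x):=\kappa\,(4|x|-1)_+ .
\]
For a level $k\ge0$, define in $Q$
\[
v:=\ell-\psi-u,\qquad w:=(v-k)_+,\qquad a(k):=|\{v>k\}\cap Q|,
\]
and extend $w$ by zero to $|x|\ge1$. Since $\ell\le\kappa$, $\ell(-\tau)=0$ and $u,\psi\ge0$, we have
\begin{equation}\label{Eq:w}
0\le w\le\kappa,\qquad w(\cdot,-\tau)=0,\qquad |x|<\tfrac12\ \text{ and }\ u<\kappa\ \text{ on }\{w>0\}.
\end{equation}

\begin{proposition}\label{Prop:energy}
For every $k\ge0$,
\[
\sup_{-\tau<t<0}\int_{B_1}w^2(x,t)\dx+\int_{-\tau}^0[w(\cdot,t)]^p\dt\le\gamma\kappa^p a(k).
\]
\end{proposition}

\begin{proof}
Fix $t_1\in(-\tau,0)$ and put
\begin{align*}
H(x,y,t)&:=|x-y|^{N+sp}K(x,y,t)\,\Phi\big(u(x,t)-u(y,t)\big),\\
F(x,t)&:=\ell'(t)-2\int_{\rn\setminus B_1}K(x,y,t)\,\Phi\big(u(y,t)-u(x,t)\big)\dy .
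\end{align*}
Then $H\in L^{p/(p-1)}(B_1\times B_1\times(-\tau,t_1);\mathrm{d}\mu\,\mathrm{d}t)$, and $F\in L^1(B_{1/2}\times(-\tau,t_1))$ by \eqref{Eq:tail}. We first show that $w$ can be used as a test function, in the sense that
\begin{equation}\label{Eq:test}
\frac12\int_{B_1}w^2(x,t_1)\dx\le\int_{-\tau}^{t_1}\bigg(\iint_{B_1\times B_1}H\,\big(w(x,t)-w(y,t)\big)\dmu+\int_{B_{1/2}}Fw\dx\bigg)\dt .
\end{equation}
For small $h>0$, let $H_h$ and $F_h$ be the means of $H$ and $F$ over the time interval $(t-h,t)$. For a.e. $t\in(-\tau+h,t_1)$, use the convexity of $\xi\mapsto(\xi-k)_+^2$, and then \eqref{Eq:weak} on $[t-h,t]$ with the \emph{time-independent} test function $w(\cdot,t)$. This gives
\begin{align*}
\int_{B_1}\frac{w^2(x,t)-w^2(x,t-h)}{2h}\dx
&\le\int_{B_1}w(x,t)\,\frac{v(x,t)-v(x,t-h)}{h}\dx\\
&\le\iint_{B_1\times B_1}H_h\,\big(w(x,t)-w(y,t)\big)\dmu+\int_{B_{1/2}}F_hw\dx .
\end{align*}
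Integrate over $t\in(-\tau+h,t_1)$ and let $h\downarrow0$. The left side converges to that of \eqref{Eq:test}, because $w$ is continuous in time with values in $L^2(B_1)$ and vanishes at $t=-\tau$. The right side converges too, because $H_h\to H$ in $L^{p/(p-1)}$ and $F_h\to F$ in $L^1$, while $w$ is bounded and lies in $L^p(-\tau,t_1;W^{s,p}(B_1))$. This proves \eqref{Eq:test}.

Now fix $t$, drop it from the notation, and let $A:=\{w(\cdot,t)>0\}$. By \eqref{Eq:source}, \eqref{Eq:w} and the choice of $\ell$, we have $F\le\gamma_o\kappa^{p-1}$ on $A$. Thus
\begin{equation}\label{Eq:F}
\int_{B_{1/2}}Fw\dx\le\gamma_o\kappa^p|A|.
\end{equation}
In the double integral it suffices, by symmetry, to consider pairs with $\xi:=w(x)-w(y)>0$. For these, $x\in A$ and $v(x)-v(y)\ge\xi$. Hence $u(x)-u(y)\le\zeta-\xi$ with $\zeta:=4\kappa|x-y|$, and
\[
\Phi\big(u(x)-u(y)\big)\,\xi\le\Phi(\zeta-\xi)\,\xi\le4\zeta^p-2^{1-p}\xi^p .
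\]
To check the last inequality, note that the middle term is at most $-2^{1-p}\xi^p$ if $\xi\ge2\zeta$. If $\xi<2\zeta$, both the middle term and $2^{1-p}\xi^p$ are at most $2\zeta^p$. Since $\int_{B_1}|x-y|^{p-N-sp}\dy\le\gamma$ for $x\in B_1$, we obtain
\begin{equation}\label{Eq:H}
\iint_{B_1\times B_1}H\,\big(w(x)-w(y)\big)\dmu\le\gamma\kappa^p|A|-2^{1-p}C_o[w]^p .
\end{equation}
Insert \eqref{Eq:F} and \eqref{Eq:H} into \eqref{Eq:test}. As $t_1$ is arbitrary, the proof is complete.
\end{proof}

\section{Reduction of Oscillation}

The energy estimate shows that $u$ can fall below the barrier only by an amount that is superlinear in $\tau$.

\begin{lemma}\label{Lm:barrier}
In the setting of Section~\ref{S:energy}, there is $\delta>0$, depending only on $N,s,p$, such that
\[
u(x,t)\ge\ell(t)-\psi(x)-\gamma\,\tau^{1+(p-1)\delta}\quad\text{a.e. in }Q .
\]
\end{lemma}

\begin{proof}
With $q$ from \eqref{Eq:Sob}, set $\vartheta:=1-p/q$, $\nu:=p+2\vartheta$ and $\delta:=\vartheta/\nu$. H\"older's inequality, \eqref{Eq:Sob}, Proposition~\ref{Prop:energy} and the bound $\iint_Qw^p\le\kappa^pa(k)$ yield
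\[
\iint_Qw^\nu\dx\dt\le\int_{-\tau}^0\|w\|^p_{L^q(B_1)}\Big(\int_{B_1}w^2\dx\Big)^{\vartheta}\dt\le\gamma\big(\kappa^pa(k)\big)^{1+\vartheta}.
\]
Since $p(1+\vartheta)/\nu=1+(p-2)\delta$, one more use of H\"older's inequality gives
\[
Y(k):=\iint_Q(v-k)_+\dx\dt\le M\,a(k)^{1+\delta},\qquad M:=\gamma\kappa^{1+(p-2)\delta}.
\]
On the other hand, $Y(k)=\int_k^\infty a(k')\,\mathrm{d}k'$, so $Y$ is Lipschitz and $Y'=-a$ a.e. As long as $Y$ is positive, therefore,
\[
\big(Y^{\frac{\delta}{1+\delta}}\big)'\le-\tfrac{\delta}{1+\delta}\,M^{-\frac1{1+\delta}}\quad\text{a.e.}
\]
Consequently, $Y(k)>0$ is possible only if
\[
k\le\tfrac{1+\delta}{\delta}\,M^{\frac1{1+\delta}}\,Y(0)^{\frac\delta{1+\delta}}
\le\tfrac{1+\delta}{\delta}\,M\,a(0)^\delta\le\gamma\,\tau^{1+(p-1)\delta},
\]
where we used $a(0)\le|B_1|\tau$ and $\kappa=c_o\tau$. This is the required upper bound for $v$.
\end{proof}

\begin{proposition}\label{Prop:osc}
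There are $\tau\in(0,1)$ and $\eta\in(0,\frac12)$, depending only on the data, with the following property. Let $u$ be a local weak solution in $E\times(T_1,0]$, where $\overline B_1\subset E$ and $T_1<-\tau$. If $0\le u\le1$ a.e. in $B_1\times(-\tau,0)$ and
\[
\int_{-\tau}^0\int_{\rn\setminus B_1}\frac{\dist\big(u(y,t),[0,1]\big)^{p-1}}{|y|^{N+sp}}\dy\dt\le\eta,
\]
then either $u\ge\eta$ a.e. in $B_{1/4}\times(-\frac12\tau,0)$, or $u\le1-\eta$ a.e. in that cylinder.
\end{proposition}

\begin{proof}
The hypotheses hold for $1-u$ as well. We may thus assume that $u\ge\frac12$ on at least half of $D\times(-\tau,-\frac12\tau)$. Then $\ell(t)\ge\frac14c_o\tau-\gamma_o\eta$ for $t\ge-\frac12\tau$. As $\psi$ vanishes in $B_{1/4}$, Lemma~\ref{Lm:barrier} gives
\[
u\ge\tfrac14c_o\tau-\gamma_o\eta-\gamma\,\tau^{1+(p-1)\delta}\quad\text{a.e. in }B_{1/4}\times(-\tfrac12\tau,0).
\]
Because $p>1$, we can fix $\tau$ so that $\gamma\tau^{(p-1)\delta}\le\frac18c_o$. With $\eta:=c_o\tau/(16\gamma_o)$, the right side is at least $\frac1{16}c_o\tau\ge\eta$.
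\end{proof}

\section{Proof of Theorem~\ref{Thm:1}}

Take $z_o=(0,0)$, and let $\tau$ and $\eta$ be as in Proposition~\ref{Prop:osc}. Fix $\lambda\in(0,\frac14]$ with $\lambda^{sp}\le2^{-1-|p-2|}$. Then fix $\alpha\in(0,1)$ so small that
\begin{equation}\label{Eq:alpha}
\lambda^\alpha\ge1-\eta\qquad\text{and}\qquad
2^p\int_{\rn\setminus B_1}\frac{\big((|y|/\lambda)^\alpha-1\big)^{p-1}}{|y|^{N+sp}}\dy\le\eta .
\end{equation}
This is possible because the integral is finite for $\alpha(p-1)<sp$, and its integrand decreases to zero as $\alpha\downarrow0$. Both $\lambda$ and $\alpha$ depend only on the data. For $n\ge0$, define
\[
R_n:=\lambda^n\sqrt{rR},\qquad \omega_n:=\lambda^{\alpha n}\omega,\qquad S_n:=\omega_n^{2-p}R_n^{sp},\qquad \mathcal Q_n:=B_{R_n}\times(-\tau S_n,0).
\]
Since $S_{n+1}/S_n=\lambda^{sp}\lambda^{\alpha(2-p)}$ and $\frac12\le\lambda^\alpha\le1$, we have
\begin{equation}\label{Eq:S}
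\lambda^{2sp}S_n\le S_{n+1}\le\tfrac12S_n .
\end{equation}
In particular the cylinders $\mathcal Q_n$ are nested. Moreover, $R_0<\widetilde R$ and $S_0<\widetilde R^{sp}$ by \eqref{Eq:hyp}. The integral in \eqref{Eq:modulus} is
\[
G:=\int_{-S_0}^0\int_{\rn\setminus B_{\widetilde R}}\frac{|u(x,t)|^{p-1}}{|x|^{N+sp}}\dx\dt .
\]

\subsection{The Induction}
We claim that
\begin{equation}\label{Eq:claim}
\essosc_{\mathcal Q_n}u\le\max\{\omega_n,\,2^pG/\eta\}\quad\text{for all }n\ge0 .
\end{equation}
We construct closed intervals $I_0\supset I_1\supset\cdots$ such that $|I_n|=\omega_n$ and $u\in I_n$ a.e. in $\mathcal Q_n$, starting from $I_0:=[-\frac12\omega,\frac12\omega]$. Suppose $I_0,\dots,I_n$ have been found. If $\omega_n<2^pG/\eta$ we stop, since \eqref{Eq:claim} then holds for all later indices by inclusion. So assume $\omega_n\ge2^pG/\eta$.

For a.e. $(x,t)$ with $|x|\ge R_n$ and $-\tau S_n<t<0$, we have
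\begin{equation}\label{Eq:dist}
\dist\big(u(x,t),I_n\big)\le\omega_n\Big[\Big(\frac{|x|}{\lambda R_n}\Big)^\alpha-1\Big]+|u(x,t)|\,\chi_{\{|x|\ge\widetilde R\}} .
\end{equation}
Indeed, every point of $I_j$, $j\le n$, lies within distance $\omega_j-\omega_n=\omega_n[(R_j/R_n)^\alpha-1]$ of $I_n$. If $R_{j+1}\le|x|<R_j$ with $j<n$, use that $u(x,t)\in I_j$ and $R_j\le|x|/\lambda$. If $R_0\le|x|<\widetilde R$, use that $u(x,t)\in I_0$. If $|x|\ge\widetilde R$, use that $0\in I_0$.

Now rescale by setting
\[
U(y,t):=\frac{u(R_ny,S_nt)-\min I_n}{\omega_n}.
\]
This is a local weak solution for the kernel $R_n^{N+sp}K(R_nx,R_ny,S_nt)$, which again satisfies \eqref{Eq:K}, and $0\le U\le1$ a.e. in $B_1\times(-\tau,0)$. By \eqref{Eq:dist}, \eqref{Eq:alpha} and the identity $\omega_n^{1-p}R_n^{sp}/S_n=1/\omega_n$,
\[
\int_{-\tau}^0\int_{\rn\setminus B_1}\frac{\dist\big(U(y,t),[0,1]\big)^{p-1}}{|y|^{N+sp}}\dy\dt\le\frac{\tau\eta}2+2^{p-1}\frac{G}{\omega_n}\le\eta .
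\]
Proposition~\ref{Prop:osc} therefore applies to $U$. It shows that, a.e. in $B_{R_n/4}\times(-\frac12\tau S_n,0)$, the values of $u$ lie in a subinterval of $I_n$ of length $(1-\eta)\omega_n\le\omega_{n+1}$. This cylinder contains $\mathcal Q_{n+1}$, by $\lambda\le\frac14$ and \eqref{Eq:S}. Hence $I_{n+1}$ can be chosen, and \eqref{Eq:claim} is proved.

\subsection{Modulus of Continuity}
Let $\sigma:=\tau^{1/(sp)}$ and $\beta:=\alpha/4$. Choose $n\ge0$ with
\[
\lambda^{2n+2}<\frac r{R_0}=\Big(\frac rR\Big)^{1/2}\le\lambda^{2n}.
\]
Then $\sigma r\le R_n$, and $\omega^{2-p}(\sigma r)^{sp}\le\tau\lambda^{2spn}S_0\le\tau S_n$ by \eqref{Eq:S}. Thus $Q_{\sigma r}(\omega^{2-p})\subset\mathcal Q_n$. Furthermore,
\[
\omega_n\le2\omega\lambda^{\alpha(n+1)}\le2\omega\Big(\frac rR\Big)^{\beta}.
\]
Hence \eqref{Eq:claim} gives \eqref{Eq:modulus} with $\gamma=2^p/\eta$.

It remains to find the continuous representative. Let $\mathcal C\subset E_T$ be compact. For small $\widetilde R$, all cylinders $z_o+Q_{\widetilde R}$ with $z_o\in\mathcal C$ lie in one compact subset of $E_T$, so \eqref{Eq:hyp} holds for all of them with the same $\omega$ and $R$. By \eqref{Eq:tail} and the absolute continuity of the integral, the right side of \eqref{Eq:modulus} tends to zero as $r\downarrow0$, uniformly in $z_o\in\mathcal C$. The means of $u$ over $z_o+Q_{\sigma r}(\omega^{2-p})$ are continuous in $z_o$, and by \eqref{Eq:modulus} they converge uniformly on $\mathcal C$. They also converge to $u$ in $L^1(\mathcal C)$. Exhausting $E_T$ by compact sets completes the proof. \qed

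\section{Proof of Theorem~\ref{Thm:2}}

Take $z_o=(0,0)$ and let $S_0=\omega^{2-p}(rR)^{sp/2}$ as before. By \eqref{Eq:hyp}, $S_0\le(r/R)^{sp/2}\widetilde R^{sp}$. H\"older's inequality then gives
\[
\int_{-S_0}^0f(t)\dt\le\Big(\frac{S_0}{\widetilde R^{sp}}\Big)^{\frac\varepsilon{1+\varepsilon}}\omega\le\omega\Big(\frac rR\Big)^{\frac{sp\,\varepsilon}{2(1+\varepsilon)}},
\]
so the right side of \eqref{Eq:modulus} is at most $\gamma\omega(r/R)^{\beta_\varepsilon}$. If $r<\sigma R$, apply this with $r/\sigma$ in place of $r$. If $r\ge\sigma R$, use that the oscillation is at most $\omega$. In either case the constant grows by a factor of at most $1/\sigma$. \qed

\end{document}
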